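\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{The Range of an Irregular Sampling Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldroubi, Larson, Tang and Weber determined when two lattice sampling transforms have equal or nested ranges. We study this problem for arbitrary sequences of sampling points in $\R^d$. For connected bands and any fixed amount of oversampling, the range determines the points and the band up to affine maps and aliasing. Above twice the Nyquist rate we characterize both equality and inclusion for arbitrary measurable bands, and the factor two is sharp. For disconnected bands, two oversampling sequences with the same range are algebraically related. The relation is piecewise affine on the line, but need not be so in any higher dimension. For intervals, two redundant samples already force an affine relation, and one does not.
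\end{abstract}
\maketitle

\section{Introduction}

The redundancy of a frame is recorded by the subspace of $l^2$ filled by its coefficient sequences. Two frames with the same index set are similar exactly when these subspaces agree, and they can be multiplexed when the subspaces are orthogonal \cite{HL}. The frames in this paper come from sampling.

A \emph{band} is a measurable set $E\subset\R^d$ with $0<|E|<\infty$, and $V_E$ is the space of $f\in L^2(\R^d)$ whose Fourier transform vanishes almost everywhere off $E$. A sequence $\Lambda=(\lambda_j)_{j\in J}$ in $\R^d$ is a \emph{sampling sequence} for $E$ if the \emph{sampling transform}
\[ \Theta_\Lambda:V_E\to l^2(J):f\mapsto (f(\lambda_j))_j \]
is bounded above and below. Let $\Gamma=(\gamma_j)_{j\in J}$ be a sampling sequence for a second band $F$. We wish to compare $\Theta_\Lambda(V_E)$ with $\Theta_\Gamma(V_F)$.

For lattices $\Lambda=(Az)_{z\in\Z^d}$ and $\Gamma=(Bz)_{z\in\Z^d}$ this was done by Aldroubi, Larson, Tang and Weber \cite[Theorem 1]{ALTW}. The ranges are equal, nested or orthogonal according as $A^*E+\Z^d$ and $B^*F+\Z^d$ are equal, nested or disjoint. For finite unions of lattices they obtained necessary conditions for equality and inclusion. Orthogonality for such unions was characterized by Weber \cite{W1}, and for unions of co-compact subgroups of locally compact abelian groups by Redhu, Gumber, F\"uhr and Shukla \cite{RGFS}. These results depend on a group of translations, and Weber notes in \cite{W2} that the techniques do not reach irregular systems. We know of no earlier characterization of equality or inclusion for irregular sequences.

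Our aim is to remove the group structure. Some redundancy must then be assumed, since by Kadec's theorem every small perturbation of $\Z$ maps $V_{[0,1]}$ onto all of $l^2(\Z)$. Let $\overline E$ denote the support of the measure $\chi_E\,d\xi$. We say that $\Lambda$ \emph{oversamples} $E$ if $E$ is bounded and $\Lambda$ is a sampling sequence for some neighborhood of $\overline E$. For an interval and a separated sequence, this means that the lower Beurling density of $\Lambda$ exceeds $|E|$; see \cite{OU}.

Put $e_t(x)=e^{2\pi i\langle t,x\rangle}$. The role of the dual lattice is played by the group
\[ \Lambda^\perp=\{t\in\R^d: e_t(\lambda_j)\text{ does not depend on }j\}. \]
We write $\Gamma=M\Lambda+b$ if $\gamma_j=M\lambda_j+b$ for all $j$, where $M$ is a real invertible matrix and $b\in\R^d$. The following is proved in section 3.

\begin{theorem}\label{T:1}
Let $\Lambda$ oversample $E$, and let $\Gamma$ be any sampling sequence for $F$.
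\begin{enumerate}
\item Suppose $\overline E$ and $\overline F$ are connected. Then $\Theta_\Gamma(V_F)=\Theta_\Lambda(V_E)$ if and only if
\[ \Gamma=M\Lambda+b\quad\text{and}\quad E=M^*F+t \]
for some $M$, $b$ and some $t\in\Lambda^\perp$.
\item Suppose $\Lambda$ oversamples $\overline E-\overline E$. Then $\Theta_\Gamma(V_F)\subset\Theta_\Lambda(V_E)$ if and only if
\[ \Gamma=M\Lambda+b\quad\text{and}\quad M^*F\subset E+\Lambda^\perp \]
for some $M$, $b$. The ranges are equal if and only if, in addition, $E\subset M^*F+\Lambda^\perp$.
\item Suppose $\Gamma=M\Lambda+b$. Then $\Theta_\Gamma(V_F)\subset\Theta_\Lambda(V_E)$ if and only if there are a countable measurable partition $M^*F=\bigcup_kF_k$ and bounded functions $w_k$ with compact spectrum, equal to $1$ on $\Lambda$, such that $F_k+t\subset E$ for every $t\in\spec w_k$.
\end{enumerate}
\end{theorem}

For lattices $M=BA^{-1}$, and the conditions in part 2 are those of \cite{ALTW}. For an interval, the hypothesis of part 2 is sampling above twice the Nyquist rate, and the factor two cannot be lowered (Example 1).

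Part 1 is false for disconnected bands, because different parts of the sequence can be moved by different affine maps. The natural guess is that nothing worse can happen. Our second theorem settles this in every dimension.

\begin{theorem}\label{T:2}
Let $\Lambda$ oversample $E$, let $\Gamma$ be a sampling sequence for $F$, and suppose $\Theta_\Gamma(V_F)=\Theta_\Lambda(V_E)$. There is a finite integer $n$, no larger than the number of components of $\overline E$, for which the following hold.
\begin{enumerate}
\item There are $n\times n$ matrices $G_1(x),\dots,G_d(x)$, with entries affine in $x$, such that the $a$-th coordinate of $\gamma_j$ is an eigenvalue of $G_a(\lambda_j)$ for all $a$ and $j$. Thus the points $(\lambda_j,\gamma_j)$ lie on an algebraic set of dimension $d$.
\item If some connected subset of $\overline E$ has no other translate contained in $\overline E$, then $\Gamma=M\Lambda+b$ for some $M$, $b$.
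\item If $d=1$ and $\Gamma$ oversamples $F$, then there are at most $n$ invertible affine maps of $\R$ such that, for every $j$, one of them sends $\lambda_j$ to $\gamma_j$.
\end{enumerate}
For every $d\geq2$ there are two sequences that oversample the same band and have the same range, but are not related by any finite family of affine maps.
\end{theorem}

Part 2 applies whenever $\overline E$ is connected, and also, for instance, when $\overline E$ is a finite union of disjoint intervals one of which is longer than the others. It places no condition on $F$. For single intervals we can find the exact amount of redundancy that is needed.

\begin{theorem}\label{T:3}
Let $\Lambda$ and $\Gamma$ be sampling sequences of distinct points for bounded intervals $E$ and $F$, and suppose $\Theta_\Lambda(V_E)$ has codimension at least two. Then $\Theta_\Gamma(V_F)=\Theta_\Lambda(V_E)$ if and only if $\Gamma=M\Lambda+b$ and $E=MF+t$ for some $M$, $b$ and some $t\in\Lambda^\perp$. This fails in codimensions zero and one.
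\end{theorem}

The theorem of \cite{ALTW} needs no oversampling, so we recover it only for oversampled lattices. We treat orthogonality only in Corollary \ref{C:1}, where one sequence is a lattice. Inclusion below twice the Nyquist rate is characterized only for affinely related sequences.

Our results are related to the Beurling--Helson theorem \cite{BH} and to the fact that continuous changes of variable preserving bandlimited functions are affine (see Lebedev \cite{L}). Here the change of variable is given only on a discrete set. Theorem \ref{T:3} is an analogue of the fact that a Reed--Solomon code determines its evaluation points up to a M\"obius map, and its proof adapts the comparison of subcodes used in that setting \cite{D,SS}. Recovery of unknown sample positions from a single signal is a different problem, studied in \cite{EPB}.

We close the introduction with some conventions. We take $\hat f(\xi)=\int f\,e_{-\xi}\,dx$, and $\spec f$ is the support of the distribution $\hat f$. For compact $K$, $\E(K)$ is the space of tempered distributions with spectrum in $K$. Its elements are entire functions of exponential type with polynomial growth on $\R^d$. Relations between bands are understood modulo null sets, while inclusions in $\overline E$ are literal. We use the standard facts that a sampling sequence has a bounded number of points in each unit ball and meets every ball of some fixed radius. In particular, it does not lie in a hyperplane.

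\section{Extension Theory}

In this section $\Lambda$ oversamples $E$, and $\Gamma$ is a sampling sequence for $F$. Let $B_r$ be the closed ball of radius $r$ about $0$, and put $E_r=\overline E+B_r$. Fix $\rho>0$ such that $\Lambda$ is a sampling sequence for $E_{4\rho}$. For $0<r\leq\rho$, fix a Schwartz function $\phi_r$ with spectrum in $B_r$ and $\phi_r(0)=1$. Localization by such functions is a standard device \cite{OU}.

\begin{lemma}\label{L:local}
For $f\in\E(E_{3\rho})$ and $x\in\R^d$,
\begin{equation}\label{E:local}
|f(x)|^2\leq C\sum_j|f(\lambda_j)|^2\,|\phi_\rho(\lambda_j-x)|^2,
\end{equation}
with $C$ independent of $f$ and $x$. Hence $f$ is determined by its values on $\Lambda$, and a bound $f(x)=O((1+|x|)^N)$, $N\geq0$, holds on $\R^d$ if it holds on $\Lambda$.
\end{lemma}
\begin{proof}
The function $f\phi_\rho(\cdot-x)$ belongs to $V_{E_{4\rho}}$. Its value at $x$ is $f(x)$, and is bounded by a constant times its norm. Now apply the lower sampling bound. The last assertion follows from the rapid decay of $\phi_\rho$.
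\end{proof}

In particular $\Lambda^\perp$ is discrete. Indeed, if $t\in\Lambda^\perp$ and $|t|\leq\rho$, then for $\xi\in\overline E$ the function $e_{\xi+t}$ agrees on $\Lambda$ with a multiple of $e_\xi$, so $t=0$.

We say that a sequence $(c_j)$ \emph{extends} if $c_j=g(\lambda_j)$ for some $g\in\E(\overline E)$. Let $\N(\Lambda,E)$ be the set of $y\in l^2(J)$ such that $\sum_jy_jf(\lambda_j)=0$ for all $f\in V_E$, and define $\N(\Gamma,F)$ likewise. By Fourier inversion, a sequence $y\in l^1(J)$ lies in $\N(\Gamma,F)$ exactly when $\sum_jy_je_\eta(\gamma_j)=0$ for almost every $\eta\in F$, or equivalently for every $\eta\in\overline F$. The same holds for $\N(\Lambda,E)$. Growth and decay of sequences will be measured against $1+|\lambda_j|$.

\begin{lemma}\label{L:extend}
Let $(c_j)$ have polynomial growth. If $\sum_jy_jc_j=0$ for every rapidly decreasing $y\in\N(\Lambda,E)$, then $(c_j)$ extends.
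\end{lemma}
\begin{proof}
Let $0<r\leq\rho$. The canonical dual frame gives uniformly bounded functions $\theta_j\in V_{E_r}$ with $h=\sum_jh(\lambda_j)\theta_j$ for all $h\in V_{E_r}$. Put $\psi_j(x)=\theta_j(x)\phi_r(\lambda_j-x)$. These functions have spectrum in $E_{2r}$ and decay rapidly away from $\lambda_j$, uniformly in $j$.

For $f\in V_E$, expand $h=f\phi_r(\cdot-x)$ and evaluate at $x$. This gives $f(x)=\sum_jf(\lambda_j)\psi_j(x)$. So for each $k$ the rapidly decreasing sequence $(\delta_{jk}-\psi_j(\lambda_k))_j$ lies in $\N(\Lambda,E)$. It follows that $g=\sum_jc_j\psi_j\in\E(E_{2r})$ satisfies $g(\lambda_k)=c_k$ for all $k$. By Lemma \ref{L:local}, $g$ does not depend on $r$, whence $\spec g\subset\overline E$.
\end{proof}

Call a set \emph{$\rho$-connected} if any two of its points are joined by a finite chain in the set with steps of length at most $\rho$. Connected sets are $\rho$-connected. A closed set splits into countably many closed $\rho$-components, each of them relatively open.

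\begin{lemma}\label{L:chain}
Let $S\subset\R^d$ be nonempty and $\rho$-connected, and suppose that $(c_je_\xi(\lambda_j))_j$ extends for every $\xi\in S$. Then there is a function $w$ with compact spectrum such that $w(\lambda_j)=c_j$ for all $j$ and $S+\spec w\subset\overline E$.
\end{lemma}
\begin{proof}
Let $g_\xi$ be the extension. If $\xi,\xi'\in S$ and $|\xi-\xi'|\leq\rho$, then $e_{\xi'-\xi}g_\xi$ and $g_{\xi'}$ lie in $\E(E_\rho)$ and agree on $\Lambda$. They are equal by Lemma \ref{L:local}. Hence $w=e_{-\xi}g_\xi$ does not depend on $\xi\in S$.
\end{proof}

So far nothing links the sizes of $\gamma_j$ and $\lambda_j$. The next lemma shows that an inclusion of ranges does.

\begin{lemma}\label{L:growth}
If $\Theta_\Gamma(V_F)\subset\Theta_\Lambda(V_E)$, then $\gamma_j=O(1+|\lambda_j|)$.
\end{lemma}
\begin{proof}
Let $\hat k=\chi_F$. For each $j$ there is $f_j\in V_E$ with $f_j(\lambda_l)=k(\gamma_l-\gamma_j)$ for all $l$. The norms $\|f_j\|$ and $\|\Theta_\Lambda f_j\|$ are bounded, and $f_j(\lambda_j)=|F|$. We claim that there are $r\geq1$ and $\delta>0$ such that, for every $j$ and every unit vector $\theta$, some index $l$ satisfies
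\begin{equation}\label{E:step}
|\lambda_l-\lambda_j|\leq r,\qquad\langle\lambda_l-\lambda_j,\theta\rangle\geq1,\qquad|f_j(\lambda_l)|\geq\delta.
\end{equation}

The functions $f_j(\cdot+\lambda_j)$ form a normal family on $\C^d$, and none of its limits is zero. By compactness and the identity theorem, there is $c>0$ such that for all $j$ and $\theta$ some $x\in\lambda_j+3\theta+B_1$ has $|f_j(x)|\geq c$.

For $L>5$ put
\[ q(s)=\cos\big(2\pi\rho\sqrt{(s-1)(s-L)}\big). \]
This function is entire of exponential type $2\pi\rho$ and bounded on $\R$, so its spectrum lies in $[-\rho,\rho]$. We have $|q|\leq1$ on $(-\infty,1]$, and $q\geq m_L:=\cosh(2\pi\rho\sqrt{L-4})$ on $[2,4]$. Applying \eqref{E:local} to $f_j\,q(\langle\cdot-\lambda_j,\theta\rangle)$ at the point $x$ gives
\[ c^2m_L^2\leq C'+C\|q\|_\infty^2\sum_{\langle\lambda_l-\lambda_j,\theta\rangle\geq1}|f_j(\lambda_l)|^2\,|\phi_\rho(\lambda_l-x)|^2, \]
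where $C'$ is independent of $L$, $j$ and $\theta$. Fix $L$ with $c^2m_L^2\geq C'+1$. The sum is then bounded below by a positive constant. For large $r$, the terms with $|\lambda_l-\lambda_j|>r$ contribute less than half of this constant. The remaining terms are bounded in number, and the claim follows.

Since $k$ vanishes at infinity, the last inequality in \eqref{E:step} gives $|\gamma_l-\gamma_j|\leq r'$ for a fixed $r'$. If $|\lambda_j|\geq r^2$, choose $\theta=-\lambda_j/|\lambda_j|$. Then
\[ |\lambda_l|^2\leq|\lambda_j|^2-2|\lambda_j|+r^2\leq(|\lambda_j|-\tfrac12)^2. \]
After at most $2|\lambda_j|$ such steps we reach one of the finitely many indices with $|\lambda_l|<r^2$. Each step moves the corresponding point of $\Gamma$ by at most $r'$.
\end{proof}

\begin{lemma}\label{L:deriv}
Let $\alpha$ be a multi-index.
\begin{enumerate}
\item If $\Theta_\Gamma(V_F)\subset\Theta_\Lambda(V_E)$, then $(\gamma_j^\alpha e_\eta(\gamma_j))_j$ extends for every $\eta\in\overline F$.
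\item If $\Theta_\Gamma(V_F)=\Theta_\Lambda(V_E)$, then $(\gamma_j^\alpha e_\xi(\lambda_j))_j$ extends for every $\xi\in\overline E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sequences have polynomial growth by Lemma \ref{L:growth}. Let $y\in\N(\Lambda,E)$ be rapidly decreasing. Then $y\in\N(\Gamma,F)$, so the function $Y(\eta)=\sum_jy_je_\eta(\gamma_j)$ vanishes almost everywhere on $F$. It is smooth, again by Lemma \ref{L:growth}.

The gradient of a smooth function vanishes at every density point of its zero set. By induction, all derivatives of $Y$ vanish almost everywhere on $F$, and hence on $\overline F$. Item 1 now follows from Lemma \ref{L:extend}.

We have also shown that $(\gamma_j^\alpha y_j)\in\N(\Gamma,F)$. If the ranges are equal, this sequence lies in $\N(\Lambda,E)$. Thus $\sum_jy_j\gamma_j^\alpha e_\xi(\lambda_j)=0$ for $\xi\in\overline E$, and Lemma \ref{L:extend} gives item 2.
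\end{proof}

The lemmas combine to give the following description of $\Gamma$. We write $\gamma_{j,a}$ for the $a$-th coordinate of $\gamma_j$.

\begin{theorem}\label{T:pencil}
Suppose $\Theta_\Gamma(V_F)=\Theta_\Lambda(V_E)$. Let $S\subset\overline E$ be nonempty and $\rho$-connected, and suppose that $K=\{t:S+t\subset\overline E\}$ is finite. Put $v(x)=(e_t(x))_{t\in K}$. Then there are matrices $G_1(x),\dots,G_d(x)$, indexed by $K\times K$ and with affine entries, such that
\[ G_a(\lambda_j)\,v(\lambda_j)=\gamma_{j,a}\,v(\lambda_j)\qquad\text{for all $a$ and $j$}. \]
\end{theorem}
\begin{proof}
Fix $a$ and $t\in K$, and put $c_j=\gamma_{j,a}e_t(\lambda_j)$. Since $S+t\subset\overline E$, Lemma \ref{L:deriv} shows that $(c_je_\xi(\lambda_j))_j$ extends for every $\xi\in S$. Lemma \ref{L:chain} gives a function $w$ with $w(\lambda_j)=c_j$ and $\spec w\subset K$. Thus $w=\sum_{s\in K}p_se_s$ for some polynomials $p_s$.

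By Lemma \ref{L:growth}, and Lemma \ref{L:local} applied to $e_\xi w$, the function $w$ has at most linear growth. So does each $p_se_s$, which is the convolution of $w$ with a Schwartz function. The $p_s$ are therefore affine, and we take them as the row of $G_a$ indexed by $t$.
\end{proof}

\begin{proof}[\bf PROOF of Theorem 2, parts 1 and 2]
The compact set $\overline E$ has finitely many $\rho$-components. Let $S$ be one of largest measure. If $S+t\subset\overline E$, then $S+t$ lies in a $\rho$-component $S'$. The difference $S'\setminus(S+t)$ is null and relatively open in $\overline E$, so it is empty. Different vectors $t$ give different sets $S+t$. Hence $n=\#K$ is at most the number of $\rho$-components, and part 1 follows from Theorem \ref{T:pencil}.

For part 2, take instead for $S$ the given connected set, so that $K=\{0\}$. Each $\gamma_{j,a}$ is then an affine function of $\lambda_j$, which we may replace by its real part. The linear part $M$ is invertible because $\Gamma$ does not lie in a hyperplane.
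\end{proof}

\section{Sampling Theory}

We turn to the comparison of the bands. The following lemma is a standard consequence of Wiener's division lemma, and we include the proof for completeness.

\begin{lemma}\label{L:mult}
Let $w$ be a bounded function with compact spectrum. Then $wV_F\subset V_E$ if and only if $F+t\subset E$ for every $t\in\spec w$.
\end{lemma}
\begin{proof}
Suppose $wV_F\subset V_E$ and $|(F+t)\setminus E|>0$. Choose $D\subset F$ of positive measure with $D+t$ disjoint from $E$. Let $\hat f=\chi_D$, $g=e_tf$ and $h=f\bar g\in L^1$. Both $V_F$ and $V_E^\perp$ are translation invariant, so $\int w(y)h(y-x)\,dy=0$ for all $x$. On the other hand $\int he_t=|D|\neq0$. By Wiener's lemma, $t\notin\spec w$.

Conversely, let $F'$ and $U$ be the sets of density points of $F$ and of $\R^d\setminus E$. The hypothesis implies that $F'+\spec w$ misses $U$. If $D\subset F'$ is compact and $f\in V_D$, then $\spec(wf)\subset D+\spec w$ misses $U$, so $wf\in V_E$. Such functions $f$ are dense in $V_F$.
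\end{proof}

If $\Gamma=M\Lambda+b$, the substitution $g\mapsto g(M\cdot+b)$ shows that $\Lambda$ is a sampling sequence for $M^*F$ and that
\[ \Theta_\Gamma(V_F)=\Theta_\Lambda(V_{M^*F}). \]
Once an affine relation is known, we may therefore assume $\Gamma=\Lambda$. We also recall that a zero-free entire function of exponential type is the exponential of an affine function. If it is bounded on $\R^d$, it is a constant multiple of some $e_t$ with $t\in\R^d$.

\begin{proof}[\bf PROOF of Theorem 1]
We begin with part 3, and assume $\Gamma=\Lambda$. Suppose the $F_k$ and $w_k$ exist. For $f\in V_{F_k}$ we have $\Theta_\Lambda f=\Theta_\Lambda(w_kf)$, which lies in $\Theta_\Lambda(V_E)$ by Lemma \ref{L:mult}. The inclusion follows because $\Theta_\Lambda(V_E)$ is closed. This direction does not use oversampling.

Conversely, assume the inclusion. Let $S_k$ be the $\rho$-components of $\overline F$, and put $F_k=F\cap S_k$. Lemmas \ref{L:deriv} and \ref{L:chain} give functions $w_k$, equal to $1$ on $\Lambda$, with
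\begin{equation}\label{E:wk}
S_k+\spec w_k\subset\overline E.
\end{equation}
They are bounded by Lemma \ref{L:local}, and \eqref{E:wk} shows that each $S_k$ is bounded. If $f\in V_{F_k}$, then $w_kf$ lies in $V_{\overline E}$ and has the same samples as $f$. It therefore has the same samples as some element of $V_E$, and it equals that element by Lemma \ref{L:local}. So $w_kV_{F_k}\subset V_E$, and Lemma \ref{L:mult} completes part 3.

In part 1, sufficiency is clear, since multiplication by $e_t$, $t\in\Lambda^\perp$, multiplies all samples by one constant. Suppose the ranges are equal. By part 2 of Theorem \ref{T:2}, with $S=\overline E$, we may assume $\Gamma=\Lambda$. As $\overline F$ is connected, the preceding paragraph shows that $F$ is bounded and gives a single function $w$, equal to $1$ on $\Lambda$, with $wV_F\subset V_E$. Equality of the ranges and injectivity of $\Theta_\Lambda$ on $V_E$ give $wV_F=V_E$. The functions in $V_E$ have no common zero in $\C^d$, so $w$ has no zeros. Thus $w$ is a multiple of some $e_t$. It follows that $t\in\Lambda^\perp$ and $E=F+t$.

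For part 2, put $D=\overline E-\overline E$. Lemma \ref{L:local} now holds for $\E(D)$ as well. Write $g^*(z)=\overline{g(\bar z)}$. Assume the inclusion, and fix $\eta\in\overline F$ and a coordinate $a$. By Lemma \ref{L:deriv} there are $g_k\in\E(\overline E)$ with
\[ g_k(\lambda_j)=\gamma_{j,a}^k\,e_\eta(\gamma_j),\qquad k\geq0. \]
The product $g_kg_l^*$ lies in $\E(D)$ and has samples $\gamma_{j,a}^{k+l}$. Hence it depends only on $k+l$, and $g_0g_0^*=1$. Put $h=g_1g_0^*=g_0g_1^*$. Multiplying the identity $g_{k+1}g_0^*=g_kg_1^*$ by $g_0$ gives $g_{k+1}=g_kh$. Therefore $h^k=g_kg_0^*\in\E(D)$ for every $k$.

Choose $R$ with $D\subset B_R$. Taking $k$-th roots in the Paley--Wiener--Schwartz estimate for $h^k$ shows that $\spec h\subset B_{R/k}$ for all $k$. So $h$ is a polynomial. It is real on $\R^d$, it satisfies $h(\lambda_j)=\gamma_{j,a}$, and it has at most linear growth by Lemmas \ref{L:growth} and \ref{L:local}. Thus $\Gamma=M\Lambda+b$, with $M$ invertible as before, and we may assume $\Gamma=\Lambda$.

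By \eqref{E:wk}, the function $w_kw_k^*$ lies in $\E(D)$. It equals $1$ on $\Lambda$, and hence everywhere. So $w_k$ has no zeros and is a multiple of some $e_{t_k}$ with $t_k\in\Lambda^\perp$. By part 3, $F_k+t_k\subset E$, which gives $F\subset E+\Lambda^\perp$. Conversely, since $\Lambda^\perp$ is countable, this condition implies the inclusion by the first paragraph of the proof.

If also $E\subset F+\Lambda^\perp$, that paragraph gives the reverse inclusion. Finally, suppose the ranges are equal, and put $E'=E\cap(F+\Lambda^\perp)$. Then $F\subset E'+\Lambda^\perp$, so
\[ \Theta_\Lambda(V_E)=\Theta_\Lambda(V_F)\subset\Theta_\Lambda(V_{E'}). \]
Injectivity gives $E=E'$.
\end{proof}

Part 2 has a consequence for multiplexing: a lattice channel that uses enough of the spectrum can be shared only with another lattice channel.

\begin{corollary}\label{C:1}
Let $\Lambda=(Az)_{z\in\Z^d}$ be a sampling sequence for $E$, and put $X=A^*E+\Z^d$. Suppose the complement of $X$ lies in $Q+\Z^d$, where $Q$ is a closed axis-parallel cube of side less than $1/2$. Let $\Gamma=(\gamma_z)_{z\in\Z^d}$ be any sampling sequence for $F$. Then $\Theta_\Gamma(V_F)\perp\Theta_\Lambda(V_E)$ if and only if $\gamma_z=Bz+b$ for some invertible $B$ and some $b$, and $|B^*F\cap X|=0$.
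\end{corollary}
\begin{proof}
By Fourier series, $\Theta_\Lambda(V_E)^\perp=\Theta_{\Z^d}(V_{Q\setminus X})$. If $Q\setminus X$ is null, neither statement holds. Otherwise apply part 2 of Theorem \ref{T:1}, noting that $\Z^d$ oversamples $Q-Q$.
\end{proof}

\subsection{Examples}

The first example shows that the factor two is sharp. The second proves the last assertion of Theorem \ref{T:2}.

\medskip\noindent{\bf Example 1.}
Let $I=[-\sigma,\sigma]$ with $0<\sigma<1/4$, and let $E=I\cup(I+\frac12)$. For $0\leq\epsilon<1/2$ consider the points $j+(-1)^j\epsilon$, $j\in\Z$. Write $f\in V_E$ as $f_0+e_{1/2}f_1$ with $f_0,f_1\in V_I$. The samples of $f$ are $g_0(j)$ for even $j$ and $g_1(j)$ for odd $j$, where
\[ g_0=(f_0+e^{\pi i\epsilon}f_1)(\cdot+\epsilon),\qquad g_1=(f_0-e^{-\pi i\epsilon}f_1)(\cdot-\epsilon). \]
The map $(f_0,f_1)\mapsto(g_0,g_1)$ is an automorphism of $V_I\oplus V_I$, and $2\Z$ and $2\Z+1$ are sampling sequences for $I$. As this holds for every $\sigma<1/4$, all these sequences oversample $E$. They all have the same range, although they are not affinely related.

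This range is contained in $\Theta_\Z(V_{[-\sigma,\,1/2+\sigma]})$, for which the sampling rate is $2/(1+4\sigma)$ times the Nyquist rate. So the factor two in Theorem \ref{T:1} cannot be lowered. Taking orthogonal complements shows that $1/2$ cannot be increased in Corollary \ref{C:1}.

\medskip\noindent{\bf Example 2.}
Let $I=[-\frac18,\frac18]$ and $E=I\times(I\cup(I+1))\subset\R^2$. For $u\neq0$ put
\[ x=u-u^{-1},\qquad y=u+u^{-1},\qquad r(u)=\frac{u-i}{u+i}, \]
so that $y^2-x^2=4$. Let $J$ be the set of real pairs $(u,s)$ with $x\in\Z$ and $e^{2\pi is}=r(u)$. Define
\[ \lambda_{(u,s)}=(x,s),\qquad\gamma_{(u,s)}=(y,s). \]

We first show that both sequences oversample $E$. Let $I'=[-\frac14,\frac14]$. If $g=g_0+e_1g_1$ with $g_0,g_1\in V_{I'}$, and $|\zeta|=1$, then
\[ \sum_{e^{2\pi is}=\zeta}|g(s)|^2=\|g_0+\zeta g_1\|^2. \]
Thus two values of $\zeta$ a fixed distance apart control $\|g\|$. Each integer $x$ comes from two parameters $u$ and $-1/u$, and $r(-1/u)=-r(u)$. Each $y=\pm\sqrt{m^2+4}$ with $m\geq1$ comes from two parameters $u$ and $1/u$, and
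\[ |r(u)-r(1/u)|=2|x/y|\geq2/\sqrt5. \]
The sets $\Z$ and $\{\pm\sqrt{m^2+4}:m\geq1\}$ are separated and have Beurling density $1$, so they are sampling sequences for $I'$. The points with $y=\pm2$ do not spoil the upper bound. By Fubini's theorem, $\Lambda$ and $\Gamma$ are sampling sequences for $I'\times(I'\cup(I'+1))$.

Next we claim that the identity
\begin{equation}\label{E:hyp}
p(x)+u\,q(x)=P(y)+u\,Q(y),\qquad u\in\C\setminus\{0\},
\end{equation}
defines an automorphism $(p,q)\mapsto(P,Q)$ of $V_I\oplus V_I$. The substitution $u\mapsto1/u$ fixes $y$ and changes the sign of $x$. So \eqref{E:hyp} is solved uniquely by
\begin{align*}
xP(y)&=u\,p(-x)-u^{-1}p(x)+q(-x)-q(x),\\
xQ(y)&=p(x)-p(-x)+u\,q(x)-u^{-1}q(-x).
\end{align*}
The right sides change sign under the substitution, so they vanish at the simple zeros $u=\pm1$ of $x$. Their quotients by $x$ are holomorphic on $\C\setminus\{0\}$ and invariant, and hence are entire functions of $y$.

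For large $|y|$ choose the parameter with $|u|>1$. Then $x=y+O(1/|y|)$, $dx/dy\to1$, and $u/x$ is bounded. So $P$ and $Q$ have exponential type at most $\pi/4$ and are square integrable on $\R$. That is, $P,Q\in V_I$. The inverse map is constructed in the same way from $u\mapsto-1/u$, which fixes $x$ and changes the sign of $y$. Both maps are bounded by the closed graph theorem. Tensoring with the identity in the variable $s$, we obtain the same statement for $V_{I\times I}$.

Now write $f\in V_E$ as $f_0+e^{2\pi is}f_1$ with $f_0,f_1\in V_{I\times I}$. Put $p=i(f_0-f_1)$ and $q=f_0+f_1$, which are arbitrary elements of $V_{I\times I}$. Then
\[ f(\lambda_{(u,s)})=\frac{p(x,s)+u\,q(x,s)}{u+i},\qquad f(\gamma_{(u,s)})=\frac{p(y,s)+u\,q(y,s)}{u+i}. \]
By \eqref{E:hyp}, $\Theta_\Lambda(V_E)=\Theta_\Gamma(V_E)$.

Suppose that finitely many affine maps related $\Lambda$ to $\Gamma$. For each $u$, one of them would serve two values of $s$, so its first coordinate would not depend on $s$. Infinitely many points $(x,y)$ of the hyperbola would then lie on finitely many lines, which is impossible. For $d>2$, take the product of both sequences with $\Z^{d-2}$ and of the band with $I^{d-2}$.

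\section{Sampling on the Line}

It remains to show that curves such as the hyperbola cannot occur when $d=1$, and to prove Theorem \ref{T:3}. Call a set of indices \emph{thin} if it contains $o(T)$ indices $j$ with $0\leq\lambda_j\leq T$, as $T\to\infty$. In the first lemma, $S$ and $K$ are as in Theorem \ref{T:pencil}.

\begin{lemma}\label{L:thin}
Let $W$ be a trigonometric polynomial with spectrum in $K$. If $W(\lambda_j)\to0$ as $\lambda_j\to+\infty$ outside a thin set, then $W=0$.
\end{lemma}
\begin{proof}
Apply \eqref{E:local} to $e_\xi W$ with $\xi\in S$, and average over $x\in[0,T]$. On the right, the points outside $[0,T]$ contribute $O(1/T)$ and those inside contribute $o(1)$. The left side tends to the sum of the squared moduli of the coefficients of $W$.
\end{proof}

As in the work of Ritt \cite{R}, we study exponential sums by factoring them as polynomials in several variables. The next lemma says that coprime sums have few common zeros.

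\begin{lemma}\label{L:coprime}
Let $\omega_1,\dots,\omega_N\in\R$, $N\geq1$, be rationally independent, and put $z(x)=(e_{\omega_l}(x))_l\in\T^N$. Let $P_1(u,z)$ and $P_2(u,z)$ be nonzero coprime Laurent polynomials in $z$ over the field of meromorphic germs at $u=0$. For any positive integer $m$, the indices $j$ with $\lambda_j$ large and positive for which
\[ P_1(\lambda_j^{-1/m},z(\lambda_j))=P_2(\lambda_j^{-1/m},z(\lambda_j))=0 \]
form a thin set.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the ring of Laurent polynomials in $z$ over the convergent power series in $u$. It is a Noetherian unique factorization domain, and we may assume $P_1,P_2\in\mathcal R$. Put
\[ \mathfrak a=\{P\in\mathcal R:u^kP\in(P_1,P_2)\text{ for some }k\geq0\}. \]
Let $Z\subset(\C\setminus\{0\})^N$ be the common zero set of the polynomials $P(0,z)$, $P\in\mathfrak a$.

We claim that $\dim Z\leq N-2$, with $Z$ empty if $N=1$. Otherwise some irreducible $D(z)$ divides all these polynomials. Then $\mathfrak a$ lies in the prime ideal $(u,D)$, which has height at most two. This ideal contains a prime $\mathfrak p$ that is minimal over $\mathfrak a$. Since $u$ is not a zero divisor modulo $\mathfrak a$, we have $u\notin\mathfrak p$. So $\mathfrak p$ has height one and is principal. Its generator divides $P_1$ and $P_2$ and is not a unit of $\mathcal R[1/u]$. This contradicts coprimality.

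Let $J_0$ be the set of indices in the statement. Each $P\in\mathfrak a$ vanishes at $(\lambda_j^{-1/m},z(\lambda_j))$ for all but finitely many $j\in J_0$. So every limit point of $(z(\lambda_j))_{j\in J_0}$ lies in $Z\cap\T^N$. This real algebraic set has real dimension at most $N-2$, since the complexification of any analytic submanifold of it lies in $Z$. Hence the compact set
\[ Z'=\{\zeta\,z(s):\zeta\in Z\cap\T^N,\ |s|\leq1\} \]
has Haar measure zero.

Let $U$ be a closed neighborhood of $Z'$. For all but finitely many $j\in J_0$, we have $z(x)\in U$ whenever $|x-\lambda_j|\leq1$. These intervals have bounded overlap. By the Kronecker--Weyl theorem, the upper density of $(\lambda_j)_{j\in J_0}$ is at most a fixed multiple of the measure of $U$. This measure can be made arbitrarily small.
\end{proof}

\begin{proof}[\bf PROOF of Theorem 2, part 3]
Take $S$ and $K$ as in the proof of part 1. We apply Theorem \ref{T:pencil} twice, exchanging the roles of the two sequences. This gives affine matrix functions $G(x)=G^0+xG^1$ and $H(y)$, and vectors $v=(e_t)_{t\in K}$ and $v'=(e_s)_{s\in K'}$, such that
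\begin{equation}\label{E:two}
G(\lambda_j)v(\lambda_j)=\gamma_jv(\lambda_j),\qquad H(\gamma_j)v'(\gamma_j)=\lambda_jv'(\gamma_j).
\end{equation}

By \eqref{E:two} and Lemma \ref{L:growth}, each limit point of $v(\lambda_j)$ as $\lambda_j\to+\infty$ is an eigenvector of $G^1$. These limit points span $\C^K$ by Lemma \ref{L:thin}, so $G^1$ is diagonalizable. By the Bauer--Fike theorem, every eigenvalue of $G(x)$ is then within a bounded distance of an eigenvalue of $xG^1$. By Puiseux's theorem, the eigenvalues for large $x>0$ are therefore given by at most $n$ algebraic branches
\[ \beta(x)=cx+h(x), \]
where $h$ is a convergent power series in $u=x^{-1/m}$ for some $m$.

Let $J_\beta$ be the set of $j$ with $\lambda_j$ large and positive and $\gamma_j=\beta(\lambda_j)$. These sets cover all but finitely many indices with $\lambda_j\geq0$. If $J_\beta$ is infinite, then $c$ is real. Moreover $c\neq0$, since $\Gamma$ has only finitely many terms in any bounded set.

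We claim that $J_\beta$ is thin if $h$ is not constant. We may assume $J_\beta$ is infinite. Since $\beta$ is not affine, neither $G(x)-\beta(x)$ nor $H(\beta(x))-x$ vanishes identically. Choose a nonzero row of each. By \eqref{E:two}, at $x=\lambda_j$ with $j\in J_\beta$,
\[ \sum_{t\in K}a_t(x)e_t(x)=0,\qquad\sum_{s\in K'}a'_s(x)\,e^{2\pi ish(x)}\,e_{cs}(x)=0. \]
Here the $a_t$ are algebraic functions, not all zero, and so are the $a'_s$.

Let $\omega_1,\dots,\omega_N$ be a basis of the group generated by $K\cup cK'$. Then $N\geq1$, since the first sum has infinitely many zeros. The two sums are $P_1(u,z(x))$ and $P_2(u,z(x))$ for nonzero Laurent polynomials $P_1,P_2$ over the meromorphic germs in $u$.

To see that these are coprime, let $\mathbb F$ be the field of convergent Puiseux series in $1/x$. Let $\mathbb F_0$ be the subfield of elements algebraic over $\C(x)$. Both fields are algebraically closed, so a Laurent polynomial that is irreducible over $\mathbb F_0$ remains irreducible over $\mathbb F$. The coefficients of $P_1$ lie in $\mathbb F_0$, and
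\[ P_2(z)=\tilde P_2(\tau_1z_1,\dots,\tau_Nz_N),\qquad\tau_l=e^{2\pi i\omega_lh/c}, \]
where $\tilde P_2$ has coefficients in $\mathbb F_0$. A common irreducible factor would thus give nonunits $D,\tilde D$ over $\mathbb F_0$ such that $D(z)$ and $\tilde D(\tau_1z_1,\dots,\tau_Nz_N)$ differ by a monomial factor with coefficient in $\mathbb F$.

Now $\tilde D$ contains two distinct monomials $z^\nu$ and $z^{\nu'}$. Comparing the ratios of the corresponding coefficients gives $\tau^{\nu-\nu'}\in\mathbb F_0$. That is, $e^{\kappa h}$ is algebraic for some constant $\kappa\neq0$. But the nonconstant algebraic function $h$ has a pole on its compact Riemann surface, and there $e^{\kappa h}$ has an essential singularity. So $P_1$ and $P_2$ are coprime, and the claim follows from Lemma \ref{L:coprime}.

Finally, let $\ell_1,\dots,\ell_k$, with $k\leq n$, be the affine branches for which $J_\beta$ is infinite. They are real and invertible. Let $W(x)$ be the entry indexed by $0\in K$ of the vector
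\[ \prod_{i=1}^k\big(G(x)-\ell_i(x)\big)\,v(x). \]
By \eqref{E:two}, $W(\lambda_j)=\prod_i(\gamma_j-\ell_i(\lambda_j))$ for every $j\in J$. By the claim, this vanishes outside a thin set.

If $W\neq0$, then $W(x)=x^r(W_0(x)+o(1))$ as $x\to+\infty$, for some $r\geq0$ and some nonzero trigonometric polynomial $W_0$ with spectrum in $K$. This contradicts Lemma \ref{L:thin}. Hence $W=0$, and every $\gamma_j$ equals some $\ell_i(\lambda_j)$.
\end{proof}

The proof of Theorem \ref{T:3} is independent of the preceding lemmas. It uses the following consequence of the Paley--Wiener theorem: if $E$ is an interval, $f\in V_E$ and $f(z)=0$, then $f(x)/(x-z)$ and $f(x)(x-z')/(x-z)$ lie in $V_E$ for any $z'\in\C$.

\begin{proof}[\bf PROOF of Theorem 3]
Sufficiency is clear, as in Theorem \ref{T:1}. Suppose the ranges are equal, and call their common value $R$. Let $\delta_l$ denote the standard basis of $l^2(J)$.

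We first show that no nonzero $f\in V_E$ vanishes at all points of $\Lambda$ except possibly two, say $\lambda_j$ and $\lambda_k$. Given such an $f$, we may divide it by a power of $x-\lambda_k$ and assume $f(\lambda_k)\neq0$. Then $\delta_k\in R+\C\delta_j$. For $i\neq j,k$, let $\nu$ be the order of the zero of $f$ at $\lambda_i$. The function $f(x)(x-\lambda_k)/(x-\lambda_i)^\nu$ shows that $\delta_i\in R+\C\delta_j$. This closed subspace is therefore all of $l^2(J)$, contrary to the assumption on the codimension.

Now fix $j\neq k$, and put $J'=J\setminus\{j,k\}$. Let $R_j\subset l^2(J')$ consist of the restrictions of those elements of $R$ that vanish at $j$, and define $R_k$ likewise. These subspaces are closed. Multiplication by $(\lambda_l-\lambda_k)/(\lambda_l-\lambda_j)$ maps $R_j$ onto $R_k$, and the same is true with $\gamma$ in place of $\lambda$. Hence $R_k$ is invariant under multiplication by the real sequence
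\[ m_l=\frac{\lambda_l-\lambda_k}{\lambda_l-\lambda_j}\cdot\frac{\gamma_l-\gamma_j}{\gamma_l-\gamma_k},\qquad l\in J', \]
which tends to $1$ at infinity.

Suppose $m_i\neq1$. The set $L=\{l:m_l=m_i\}$ is finite, and $\chi_L$ is a uniform limit of polynomials in $m$. So $\chi_LR_k\subset R_k$. Functions in $V_E$ take arbitrary values at finitely many points, and therefore $\delta_i\in R_k$. This gives a nonzero function in $V_E$ vanishing at all $\lambda_l$ with $l\neq i,j$, which is impossible. Thus $m_l=1$ for all $l$, which says that $\Gamma=M\Lambda+b$.

We may now assume $\Gamma=\Lambda$. Let $T:V_F\to V_E$ be the bijection that preserves samples. Suppose $f\in V_F$ and $f(z)=0$ for some $z\in\C$. Choose $\lambda_j\neq z$, and put $f_1(x)=f(x)(x-\lambda_j)/(x-z)$. Then $Tf_1(\lambda_j)=0$. The function $Tf_1(x)(x-z)/(x-\lambda_j)$ lies in $V_E$ and agrees with $Tf$ at every $\lambda_l$ with $l\neq j$. So it equals $Tf$, and $Tf(z)=0$.

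It follows that $Tf=wf$ for a function $w$ independent of $f$. This function is entire, and it is of exponential type because it is a quotient of two such functions. It has no zeros because $T$ is onto, and it equals $1$ on $\Lambda$. Hence $w$ is a multiple of $e_t$ with $t\in\Lambda^\perp$, and $E=F+t$. The last assertion of the theorem is Example 3 below.
\end{proof}

\subsection{Examples}

We finish by showing that codimension two is needed.

\medskip\noindent{\bf Example 3.}
Let $E=F=[-\frac12,\frac12]$. In codimension zero, take $\Lambda=\Z$ and let $\Gamma$ be obtained by interchanging the points $0$ and $1$. Both ranges are $l^2(\Z)$.

In codimension one, take $\Lambda=\Z\cup\{\frac12\}$. Its range is defined by the single equation
\[ c_{1/2}=\sum_{m\in\Z}\frac{(-1)^m}{\pi(\frac12-m)}\,c_m. \]
The coefficients of $c_0$ and $c_1$ both equal $2/\pi$. Interchanging the points $0$ and $1$ again leaves the range unchanged. In neither case is $\Gamma$ of the form $M\Lambda+b$.

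\end{document}
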